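\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\bt}{\overline{\theta}}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varpi}
\newcommand{\Sig}{\Sigma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Gau}{\mathcal{G}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\hh}{\tfrac12}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\curv}{curv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Group valued moment maps and the area of a polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alekseev, Malkin and Meinrenken
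that moduli spaces of flat connections on a compact oriented surface,
with their Atiyah-Bott form, are quasi-Hamiltonian quotients of a fusion
product $G^2\times\cdots\times G^2$. The 2-form is written as the signed
area of a polygon. One comparison of coefficients then yields the moment
map condition, the kernel of the 2-form and the non-degeneracy of the
reduced form. We also give a short proof of the equivalence theorem for
Hamiltonian loop group spaces.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is an elementary proof of the main application of the theory of
group valued moment maps, due to Alekseev, Malkin and Meinrenken
\cite[Theorems 9.1--9.3]{AMM}. It concerns a surface of genus $k$ with
$r+1$ boundary circles, each with a base point. The moduli space of flat
$G$-connections framed at these points is a quasi-Hamiltonian space
$M=G^{2(r+k)}$, this space is a fusion product of doubles, and its
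reductions are the symplectic moduli spaces of Atiyah and Bott \cite{AB}.

The delicate point is the axiom prescribing the kernel of the 2-form
$\om$. In \cite{AMM} it is checked for the double, shown to be preserved
by fusion, and checked again for the gauge-theoretic form by means of
orthogonal complements in infinite dimensions. A general reduction
theorem then produces the symplectic quotients. \v{S}evera \cite{S} later
expressed $\om$ as a product over the sides of a polygon, in a central
extension of a group of $G$-valued maps. Li-Bland and \v{S}evera
\cite{LS} assemble $M$ from triangles by reduction in Dirac geometry.
Meinrenken's recent account \cite{M} obtains the other axioms directly
from the polygon. It singles out the kernel axiom as the exception, and
proves it with a cross-section theorem for Dirac structures.

We show that the kernel can be read off from the polygon too. Any tangent
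vector $X$ to $M$ is an infinitesimal gauge transformation, provided one
allows independent values at the corners of the polygon. The coefficients
of the covector $\iota(X)\om$ along the cuts turn out to be the jumps of
these values across the cuts. If $\iota(X)\om$ vanishes, or is pulled back
by the moment map, there are no jumps, and so $X$ is tangent to an orbit.
This settles the kernel axiom and the non-degeneracy of the quotients
together. We need no induction on the surface, no fusion or reduction
theorem, no cross-sections and no Dirac geometry.

The new step is this computation, Lemma \ref{lem:jump} and Proposition
\ref{prop:key}. It may be viewed as a cochain version of the Poincar\'e
duality by which Goldman \cite{G} and
Guruprasad-Huebschmann-Jeffrey-Weinstein \cite{GHJW} prove non-degeneracy
on the quotients. The other ingredients are known, and we include their
short proofs. Formula \eqref{eq:omega} for $\om$ is \v{S}evera's product
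written out, and a sum of this shape already occurs in Alekseev-Malkin
\cite{AM}. The comparison with gauge theory condenses the Stokes argument
of \cite{AM,AMM,S}.

Section \ref{sec:def} fixes the definitions and Section \ref{sec:moduli}
states the theorem. Its finite-dimensional part is proved in Section
\ref{sec:finite} and its gauge-theoretic part in Section \ref{sec:gauge}.
Section \ref{sec:loop}, on which nothing before it depends, treats the
other principal result of \cite{AMM}, the correspondence with Hamiltonian
loop group spaces.

\section{Quasi-Hamiltonian $G$-spaces}\label{sec:def}

\subsection{Definition}
Let $G$ be a compact Lie group with an invariant inner product
$(\cdot,\cdot)$ on its Lie algebra $\g$. Write $\theta,\bt$ for the left
and right Maurer-Cartan forms and $\chi=\frac1{12}(\bt,[\bt,\bt])$. For
$\g$-valued 1-forms,
$(\alpha,\beta)(X,Y)=(\alpha(X),\beta(Y))-(\alpha(Y),\beta(X))$. Thus
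$(\alpha,\beta)$ is skew, while $(\alpha,[\beta,\gamma])$ is symmetric in
its three arguments. We use $d\bt=\hh[\bt,\bt]$ and, for $G$-valued maps
$g,h$,
\[
(gh)^*\bt=g^*\bt+\Ad_g h^*\bt,\qquad
(g^{-1})^*\bt=-g^*\theta=-\Ad_g^{-1}g^*\bt .
\]
In particular $(g^{-1})^*\chi=-g^*\chi$. On a $G$-manifold $M$ we put
$\xi_M(m)=\frac{d}{dt}|_{t=0}\exp(t\xi)\cdot m$.

\begin{definition}[\cite{AMM}]
A $G$-manifold $M$ with an invariant 2-form $\om$ and a map $\mu:M\to G$,
equivariant for conjugation, is \emph{q-Hamiltonian} if
\begin{itemize}
\item[(B1)] $d\om=-\mu^*\chi$,
\item[(B2)] $\iota(\xi_M)\om=\hh\mu^*(\theta+\bt,\xi)$ for all $\xi\in\g$,
\item[(B3)] $\ker\om_m=\{\xi_M(m):\ \Ad_{\mu(m)}\xi=-\xi\}$ for all
$m\in M$.
\end{itemize}
\end{definition}

\subsection{Fusion and doubles}
We need the following constructions of \cite{AMM} only as formulas. To
\emph{fuse} two $G$-actions with moment maps $\mu_1,\mu_2$ is to pass to
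the diagonal action and the map $\mu_1\mu_2$, and to add
$\hh(\mu_1^*\theta,\mu_2^*\bt)$ to the 2-form. Applied to a product
$M_1\times M_2$, this gives $M_1\circledast M_2$.

The double $D(G)$ is $G^2$ with the action
$(u,v)\mapsto(h_1uh_2^{-1},h_2vh_2^{-1})$ of $G\times G$, the map
$(uvu^{-1},v^{-1})$ and the 2-form
\begin{equation}\label{eq:D}
\hh(\Ad_vu^*\theta,u^*\theta)+\hh(u^*\theta,v^*\theta+v^*\bt).
\end{equation}
The fused double $\D(G)$ is $G^2$ with the conjugation action of $G$, the
map $[a,b]=aba^{-1}b^{-1}$ and the 2-form
\begin{equation}\label{eq:DD}
\hh(a^*\theta,b^*\bt)+\hh(a^*\bt,b^*\theta)
+\hh\big((ab)^*\theta,(a^{-1}b^{-1})^*\bt\big).
\end{equation}

\section{Moduli spaces of flat connections}\label{sec:moduli}

\subsection{Holonomy description}
Let $\Sig$ be a compact connected oriented surface of genus $k$ with
boundary circles $V_0,\dots,V_r$, $r\ge0$, and base points $p_j\in V_j$.
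Cut it into a polygon $P$ whose $n=3r+4k+1$ sides, read in the direction
of $\partial P$, spell the word
\begin{equation}\label{eq:word}
u_1v_1u_1^{-1}\cdots u_rv_ru_r^{-1}\,[a_1,b_1]\cdots[a_k,b_k]\,v_0 .
\end{equation}
Side $s$ runs from corner $s-1$ to corner $s$, and corner $n$ is corner
$0$. The side $s_j$ labeled $v_j$ becomes $V_j$, so $s_0=n$. A \emph{cut}
is a pair $(s,s')$, where side $s$ carries one of $u_j,a_i,b_i$ and side
$s'$ its inverse. Gluing the cut identifies
\begin{equation}\label{eq:glue}
\text{corner }s-1\ \text{ with corner }s',\qquad
\text{corner }s\ \text{ with corner }s'-1 .
\end{equation}
The equivalence classes of corners generated by \eqref{eq:glue} are the
points $p_0,\dots,p_r$. Let $p_{j(s)}$ be the class of corner $s$, so that
$j(0)=0$.

Let $M$ be the set of $G$-valued assignments of the letters for which
\eqref{eq:word} equals $e$. Solving for $v_0$ identifies $M$ with
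$G^{2(r+k)}$. Denote by $g_s:M\to G$ the label of side $s$. The group
$G^{r+1}$ acts by $g_s\mapsto h_{j(s-1)}\,g_s\,h_{j(s)}^{-1}$, and the map
$\mu:M\to G^{r+1}$ with components $\mu_j=v_j^{-1}$ is equivariant. Put
$c_s=g_1\cdots g_s$, with $c_0=c_n=e$, and
\begin{equation}\label{eq:omega}
\gamma_s=c_s^*\bt,\qquad \om=\hh\sum_{s=1}^n(\gamma_{s-1},\gamma_s).
\end{equation}

\subsection{Gauge-theoretic description}
Whenever we speak of connections, $G$ is connected and the bundle is
trivial; see Remark \ref{rem:variants}. The gauge action is
$A^g=\Ad_gA-g^*\bt$, with generating vectors $-d_A\xi$, where
$d_A=d+[A,\cdot]$.

For a connection $A$ on $S^1=\mathbb{R}/\mathbb{Z}$, the path
$t\mapsto\Hol_t(A)$ starts at $e$ and pulls $\theta$ back to $A$. We write
$\Hol=\Hol_1$. One has
\begin{equation}\label{eq:transf}
\Hol_t(A^g)=g(0)\Hol_t(A)\,g(t)^{-1}.
\end{equation}
A variation $\alpha$ of $A$ determines the curve
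$x(t)=\iota(\alpha)\Hol_t^*\bt$ in $\g$. Differentiating the equation for
$\Hol_t$ gives $dx=\Ad_{\Hol_t}\alpha$ and $x(0)=0$. For any two curves
$x,y:[0,1]\to\g$ let
\begin{equation}\label{eq:S}
S(x,y)=\int_0^1\Big(x-\frac{x(0)+x(1)}2,\ dy\Big).
\end{equation}
This is the symplectic area between the curve $(x,y)$ in $\g\oplus\g$ and
its chord. If $x,y$ are the curves of the variations $\alpha,\beta$, set
$\ve(\alpha,\beta)=S(x,y)$. An integration by parts shows that
\begin{equation}\label{eq:varpi}
\ve=\hh\int_0^1\big(\Hol_t^*\bt,\partial_t\Hol_t^*\bt\big)\,dt,
\end{equation}
which is the 2-form $\ve$ of \cite{AMM}.

Connections on $\Sig$ carry the Atiyah-Bott form
$\sigma(\alpha,\beta)=\int_\Sig(\alpha,\beta)$. Parametrize $V_j$ from
$p_j$, \emph{against} the boundary orientation, and let $R_j$ be
restriction to $V_j$. The gauge group $\Gau$ has moment map
$\Psi=(\curv,R_0,\dots,R_r)$. For a conjugacy class
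$\Co=\Co_0\times\cdots\times\Co_r$ in $G^{r+1}$, the space
\[
M(\Sig,\Co)=\{A\text{ flat}:\ \Hol(R_jA)\in\Co_j\text{ for all }j\}/\Gau
\]
is the corresponding symplectic quotient. Its Atiyah-Bott form at $[A]$ is
the form induced by $\sigma$ on
\[
K_A=\ker d_A\Psi=\{\alpha:\ d_A\alpha=0,\ R_j\alpha=0\text{ for all }j\}
\]
modulo the vectors of $K_A$ that are tangent to the gauge orbit. (In
\cite{AMM} the boundary values range over coadjoint orbits, whose
symplectic forms are subtracted from $\sigma$. These terms vanish on
$K_A$.)

Let $\A_{flat}$ be the space of flat connections, whose tangent vectors at
$A$ are the $\alpha$ with $d_A\alpha=0$. Let $\Gau_{res}\subset\Gau$ be the
subgroup with $g(p_j)=e$ for all $j$. The holonomies along the sides of
$P$ define $\pi:\A_{flat}\to M$. This map is equivariant for the
surjection $\Gau\to G^{r+1}$, and $\mu_j\circ\pi=\Hol\circ R_j$.

\subsection{The theorem}

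\begin{theorem}[Alekseev-Malkin-Meinrenken]\label{th:main}\mbox{}
\begin{enumerate}
\item[(a)] $(M,\om,\mu)$ is a q-Hamiltonian $G^{r+1}$-space.
\item[(b)] It is the fusion product of $r$ copies of $D(G)$, fused along
their first actions, and $k$ copies of $\D(G)$.
\item[(c)] The map $\pi$ identifies $\A_{flat}/\Gau_{res}$ with $M$, and
on $\A_{flat}$
\[
\pi^*\om=\sigma+\sum_{j=0}^rR_j^*\ve .
\]
\item[(d)] Let $f\in\Co$, with centralizer $Z_f\subset G^{r+1}$. Then
$M(\Sig,\Co)=\mu^{-1}(f)/Z_f$. At every $m\in\mu^{-1}(f)$ the form $\om$
induces a non-degenerate form on $\ker d_m\mu/T_m(Z_f\cdot m)$, equal to
the Atiyah-Bott form. If $f$ is a regular value of $\mu$, the quotient is
a symplectic orbifold.
\end{enumerate}
\end{theorem}

The right hand side in (c) is the form by which \cite{AMM} define the
structure on $\A_{flat}/\Gau_{res}$. It does not involve the cuts, so the
isomorphism with the fusion product is canonical in the sense of
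\cite{AMM}. Thus (a)--(c) give their Theorems 9.1 and 9.3, and (d) gives
their Theorem 9.2.

\section{The q-Hamiltonian structure}\label{sec:finite}

\subsection{Contraction with a tangent vector}
From $c_s=c_{s-1}g_s$ we get
\begin{equation}\label{eq:step}
\gamma_s-\gamma_{s-1}=\Ad_{c_{s-1}}g_s^*\bt .
\end{equation}
For $X,Y\in T_mM$ put $x_s=\gamma_s(X)$ and $y_s=\gamma_s(Y)$. Adding the
telescoping sum $\hh\sum_s\big((x_s,y_s)-(x_{s-1},y_{s-1})\big)=0$ to
\eqref{eq:omega} gives
\begin{equation}\label{eq:area}
\om(X,Y)=\sum_{s=1}^n\Big(\frac{x_{s-1}+x_s}2,\ y_s-y_{s-1}\Big).
\end{equation}
This is the trapezoid formula for the area of the closed polygon with
vertices $(x_s,y_s)$.

A \emph{potential} for $X$ is a choice of $\xi^s\in\g$ at each corner such
that
\begin{equation}\label{eq:pot}
\iota(X)\,g_s^*\bt=\xi^{s-1}-\Ad_{g_s}\xi^s\qquad(s=1,\dots,n).
\end{equation}
By \eqref{eq:step} the potentials are given by
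$\xi^s=\Ad_{c_s}^{-1}(\xi^0-x_s)$, with $\xi^0$ arbitrary. For
$\xi\in\g^{r+1}$, the formula for the action shows that $X=\xi_M(m)$ if
and only if $\xi^s=\xi_{j(s)}$ is a potential for $X$.

Fix a potential. Its \emph{mean} on side $s$ is
\begin{equation}\label{eq:mean}
\eta_s=\hh\big(\xi^{s-1}+\Ad_{g_s}\xi^s\big)
=\Ad_{c_{s-1}}^{-1}\Big(\xi^0-\frac{x_{s-1}+x_s}2\Big).
\end{equation}
For a cut $(s,s')$ we have $g_{s'}=g_s^{-1}$, and hence
$\Ad_{g_s}g_{s'}^*\bt=-g_s^*\bt$. Inserting \eqref{eq:pot} in this
identity gives
\begin{equation}\label{eq:jump}
\xi^{s'}-\xi^{s-1}=\Ad_{g_s}\big(\xi^{s'-1}-\xi^s\big).
\end{equation}
We call this common value the \emph{jump} $J_s$. It is zero exactly when
the potential respects both identifications \eqref{eq:glue}.

\begin{lemma}\label{lem:jump}
For any potential of $X$,
\[
\iota(X)\om=\sum_{\text{\rm cuts }(s,s')}(J_s,\,g_s^*\bt)
+\sum_{j=0}^r(\eta_{s_j},\,\mu_j^*\theta).
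\]
\end{lemma}

\begin{proof}
Since $\sum_s(y_s-y_{s-1})=0$, we may subtract $\xi^0$ from each midpoint
in \eqref{eq:area}. By \eqref{eq:step} and \eqref{eq:mean} the result is
$\iota(X)\om=-\sum_s(\eta_s,g_s^*\bt)$. On the side $s_j$ we have
$g_{s_j}^*\bt=-\mu_j^*\theta$. The two sides of a cut contribute
$(\Ad_{g_s}\eta_{s'}-\eta_s,\,g_s^*\bt)$, and
$\Ad_{g_s}\eta_{s'}-\eta_s$ is the average of the two sides of
\eqref{eq:jump}.
\end{proof}

\begin{prop}\label{prop:key}
Let $X\in T_mM$ and $\nu\in\g^{r+1}$. Then
\[
\iota(X)\om=\sum_{j=0}^r(\nu_j,\mu_j^*\theta)\quad\text{at }m
\]
if and only if $X=\xi_M(m)$ and $\nu=\hh(1+\Ad_{\mu(m)}^{-1})\xi$ for some
$\xi\in\g^{r+1}$.
\end{prop}

\begin{proof}
If $X=\xi_M(m)$, the potential $\xi_{j(s)}$ has no jumps, and its means on
the boundary sides are $\eta_{s_j}=\hh(1+\Ad_{\mu_j}^{-1})\xi_j$. Now apply
Lemma \ref{lem:jump}.

Conversely, suppose the displayed equation holds. By \eqref{eq:mean} we
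can choose $\xi^0$ so that $\eta_{s_0}=\nu_0$. Then Lemma \ref{lem:jump}
gives
\[
\sum_{\text{cuts}}(J_s,\,g_s^*\bt)
-\sum_{j=1}^r(\eta_{s_j}-\nu_j,\,v_j^*\bt)=0 .
\]
The forms appearing here are the Maurer-Cartan forms of the $2(r+k)$
factors of $M$. Their components are a coframe, so every coefficient
vanishes. Having no jumps, the potential is of the form $\xi_{j(s)}$. Thus
$X=\xi_M(m)$ and $\nu_j=\eta_{s_j}=\hh(1+\Ad_{\mu_j}^{-1})\xi_j$ for all
$j$.
\end{proof}

\subsection{The axioms}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
The action sends $c_s$ to $h_0c_sh_{j(s)}^{-1}$, hence $\gamma_s$ to
$\Ad_{h_0}\gamma_s$, so $\om$ is invariant. The ``if'' part of Proposition
\ref{prop:key} is (B2), and the case $\nu=0$ is (B3). For (B1), insert
\eqref{eq:step} into $\chi$ and expand the cube. Since
$d\gamma_s=\hh[\gamma_s,\gamma_s]$, this gives
\[
g_s^*\chi=c_s^*\chi-c_{s-1}^*\chi+\hh\,d(\gamma_{s-1},\gamma_s).
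\]
Summing over $s$ we find $d\om=\sum_sg_s^*\chi$. The two sides of each cut
cancel, and $-\sum_j\mu_j^*\chi$ remains.
\end{proof}

\subsection{The fusion product}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Formula \eqref{eq:omega} defines a 2-form $\om_w$ for any finite sequence
$w$ of $G$-valued maps, and $\om_w=0$ if $w$ has length one. Let $w,w'$ be
sequences with products $c,c'$. Along the second part of the concatenation
$ww'$ the forms $\gamma$ are $c^*\bt+\Ad_c\gamma'_s$, with $\gamma'_s$
those of $w'$. So the terms of \eqref{eq:omega} there are
$(\gamma'_{s-1},\gamma'_s)+(c^*\theta,\gamma'_s-\gamma'_{s-1})$, and
\begin{equation}\label{eq:concat}
\om_{ww'}=\om_w+\om_{w'}+\hh(c^*\theta,c'^*\bt).
\end{equation}
Concatenation is therefore fusion. Splitting $(a,b,a^{-1},b^{-1})$ in the
middle gives \eqref{eq:DD}. Splitting $(u,v,u^{-1})$ after the first
letter gives
\[
-\hh(v^*\theta,u^*\theta)+\hh(u^*\theta,\ v^*\bt-\Ad_vu^*\theta),
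\]
which is \eqref{eq:D}. The word \eqref{eq:word} consists of such blocks
followed by $v_0$, which contributes nothing because $\gamma_n=0$.
Finally, $\mu_0$ is the product of the blocks, and the actions and the
other $\mu_j$ agree by definition.
\end{proof}

\begin{remark}
This section used only that $(\cdot,\cdot)$ is symmetric, invariant and
non-degenerate. It applies to any Lie group with such a form, connected or
not. In the language of \cite{BCWZ}, Proposition \ref{prop:key} verifies
directly that $\mu$ is a Dirac map.
\end{remark}

\section{Comparison with the Atiyah-Bott form}\label{sec:gauge}

\subsection{Curves and chords}
The pull-back to $P$ of a flat connection $A$ is $\psi^*\theta$, for a
unique $\psi:P\to G$ equal to $e$ at corner $0$. Its value at corner $s$
is $c_s$. If $d_A\alpha=0$, then $\Ad_\psi\alpha$ is closed, so
\[
\Ad_\psi\alpha=dx
\]
for a unique $x:P\to\g$ vanishing at corner $0$. By the formula for the
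variation of a holonomy, the value of $x$ at corner $s$ is
$x_s=\gamma_s(X)$, where $X=d\pi(\alpha)$. The following lemma is
standard.

\begin{lemma}\label{lem:hol}
The maps $\pi$ and $d\pi$ are surjective. The fibers of $\pi$ are the
$\Gau_{res}$-orbits, and $\ker d\pi=\{d_A\xi:\ \xi(p_j)=0\text{ for all }j\}$.
\end{lemma}

\begin{proof}
If $\pi(A)=\pi(A')$, then $g=\psi'^{-1}\psi$ equals $e$ at the corners and
solves $dg=gA-A'g$. By uniqueness for this equation it agrees on the two
sides of each cut, so it descends to an element of $\Gau_{res}$ with
$A'=A^g$. Likewise, if $d\pi(\alpha)=0$, then $\xi=\Ad_\psi^{-1}x$ descends
to $\Sig$, vanishes at the $p_j$, and satisfies $d_A\xi=\alpha$. The
reverse inclusions follow from equivariance.

Join the sides $s<n$ to side $n$ by disjoint arcs in $P$ that match across
the cuts. In $\Sig$ this gives one arc for each factor of $M$, meeting the
path of that letter once and missing the paths of the other factors. On a
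thin band around each arc, pull back from the transverse interval a
compactly supported connection with prescribed holonomy, and extend by
zero. The result is flat. This gives smooth local sections of $\pi$ near
any point of $M$, and surjectivity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(c)]
The first claim is Lemma \ref{lem:hol}. Let $\alpha,\beta$ be tangent to
$\A_{flat}$ at $A$, with functions $x,y$ on $P$ and images $X,Y$ in $TM$.
Write $S_s$ for \eqref{eq:S} evaluated on the restrictions of $x,y$ to
side $s$. Stokes' theorem and \eqref{eq:area} give
\begin{equation}\label{eq:stokes}
\sigma(\alpha,\beta)=\int_P(dx,dy)=\int_{\partial P}(x,dy)
=\om(X,Y)+\sum_{s=1}^nS_s .
\end{equation}
Now $S(x,y)$ is unchanged if constants are added to $x$ and $y$, or if one
$\Ad_h$ is applied to both. It changes sign if the direction of the curves
is reversed. On the two sides of a cut, $\psi$ differs by a constant left
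factor $h$, so $dx$ and $dy$ differ by $\Ad_h$. These sides have opposite
directions, and hence $S_s+S_{s'}=0$. On side $s_j$, traversed backwards,
$\psi$ is a constant left multiple of $\Hol_t(R_jA)$. Hence
$S_{s_j}=-\ve(R_j\alpha,R_j\beta)$.
\end{proof}

\subsection{Reduction}

\begin{proof}[Proof of Theorem \ref{th:main}(d)]
By (c), $M(\Sig,\Co)=\mu^{-1}(\Co)/G^{r+1}=\mu^{-1}(f)/Z_f$. Let
$E=\ker d_m\mu$. A vector $X$ is $\om$-orthogonal to $E$ exactly when
$\iota(X)\om$ has the form $\sum_j(\nu_j,\mu_j^*\theta)$. By Proposition
\ref{prop:key} this means $X=\xi_M(m)$ for some $\xi$. Such a vector lies
in $E$ exactly when $\Ad_f\xi=\xi$. So the kernel of $\om|_E$ is
$T_m(Z_f\cdot m)$.

Suppose $f$ is regular. If $\Ad_f\xi=\xi$ and $\xi_M(m)=0$, then (B2)
gives $(\xi,\mu^*\theta)=0$ at $m$, so $\xi=0$. Thus the compact group
$Z_f$ acts locally freely on $\mu^{-1}(f)$. The pull-back of $\om$ to this
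manifold is invariant, is closed by (B1), and has the orbit directions as
its kernel. It descends to a symplectic form on the quotient orbifold.

Now let $f$ be arbitrary and $\pi(A)=m$. Clearly $d\pi(K_A)\subset E$.
Conversely, let $d\pi(\alpha)\in E$. Then the curve $x(t)$ of $R_j\alpha$
has $x(1)=0$. So $\xi_j=\Ad_{\Hol_t}^{-1}x(t)$ is a function on $V_j$ with
$\xi_j(p_j)=0$ and $d_A\xi_j=R_j\alpha$. If $\xi$ extends the $\xi_j$ to
$\Sig$, then $\alpha-d_A\xi$ lies in $K_A$ and has the same image as
$\alpha$. Hence $d\pi(K_A)=E$. By Lemma \ref{lem:hol} and equivariance,
$\alpha$ is tangent to the gauge orbit if and only if $d\pi(\alpha)$ is
tangent to the $G^{r+1}$-orbit. So $d\pi$ identifies the two quotient
spaces. The terms $R_j^*\ve$ vanish on $K_A$, and (c) shows that the forms
agree.
\end{proof}

\begin{remark}\label{rem:variants}\mbox{}
\begin{enumerate}
\item For a closed surface, remove a disk and take $r=0$, $f=e$. A
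$d_A$-closed 1-form is exact on the disk, so it can be made to vanish
there by a gauge direction. Hence (d) identifies $\mu^{-1}(e)/G$ with the
moduli space of flat $G$-bundles on the closed surface, with its
Atiyah-Bott form.
\item We have used smooth connections. For the Sobolev completions of
\cite{AMM} the functions $x,y$ are of class $\lambda>1$ on $P$, and
\eqref{eq:stokes} extends to these by continuity.
\item If $G$ is disconnected, the trivial bundle only produces holonomies
in the identity component, and one must admit all bundles framed at the
$p_j$. The computation \eqref{eq:stokes} is the same, since a flat bundle
is trivial over $P$.
\end{enumerate}
\end{remark}

\section{Relation to Hamiltonian $LG$-spaces}\label{sec:loop}

Let $G$ be connected. Let $LG$ be the group of loops of Sobolev class
$\lambda>1/2$, let $\Omega G$ be the subgroup with $g(0)=e$, and let
$L\g^*$ be the space of connections on $S^1$ of class $\lambda-1$. As in
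\cite{AMM}, we take as known that the path $t\mapsto\Hol_t(A)$ of class
$\lambda$ depends smoothly on $A$, and that $\Hol:L\g^*\to G$ is a
principal $\Omega G$-bundle. The Appendix verifies that $\ve$ is
$LG$-invariant and satisfies
\begin{equation}\label{eq:veprop}
d\ve=-\Hol^*\chi,\qquad
\iota(\xi_{L\g^*})\ve=-d\oint(A,\xi)+\hh\Hol^*(\theta+\bt,\xi(0)).
\end{equation}
A \emph{Hamiltonian $LG$-space} is a Banach $LG$-manifold $N$ with a
closed invariant 2-form $\sigma$ and an equivariant map $\Phi:N\to L\g^*$,
such that $\ker\sigma=0$ and
\begin{equation}\label{eq:C2}
\iota(\xi_N)\sigma=d\oint(\Phi,\xi)\qquad(\xi\in L\g).
\end{equation}
In this section $M$, $\om$ and $\mu$ no longer refer to a surface.

\begin{theorem}[{\cite[Theorem 8.3]{AMM}}]\label{th:loop}
Let $N$ be a Hamiltonian $LG$-space with $\Phi$ proper. Let
$q:N\to M=N/\Omega G$ be the quotient map, and let $\mu:M\to G$ be induced
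by $\Hol\circ\Phi$. Then
\begin{equation}\label{eq:corr}
q^*\om=\sigma+\Phi^*\ve
\end{equation}
defines a q-Hamiltonian structure on $M$. Conversely, every q-Hamiltonian
$G$-space comes in this way from a Hamiltonian $LG$-space, unique up to
isomorphism, whose moment map is proper if and only if $M$ is compact.
\end{theorem}

The proof in \cite{AMM} uses cross-sections for $LG$-actions, and that of
Cabrera-Gualtieri-Meinrenken \cite{CGM} uses reduction of Dirac structures
on Hilbert manifolds. Both can be avoided by means of the following
reformulation of (B3), known from \cite{BCWZ,X}.

\begin{lemma}\label{lem:B3}
Given {\rm(B2)}, condition {\rm(B3)} is equivalent to
$\ker\om\cap\ker d\mu=0$.
\end{lemma}

\begin{proof}
Work at one point, and let $F=\ker(1+\Ad_\mu)$. By (B2), $\mu^*\theta$
maps $\ker\om$ into $F$, and $\xi_M\in\ker\om$ for $\xi\in F$. By
equivariance $\iota(\xi_M)\mu^*\theta=\Ad_\mu^{-1}\xi-\xi=-2\xi$ for such
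$\xi$. Therefore
$\ker\om=(\ker\om\cap\ker d\mu)\oplus\{\xi_M:\xi\in F\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loop}]
Over an open set $U\subset G$ trivializing $\Hol$, an equivariant map
$\Phi$ has an $\Omega G$-equivariant component with values in $\Omega G$.
This component splits that part of $N$ as a product of a Banach manifold
with $\Omega G$. So $q$ is a principal bundle, and $(q,\Phi)$ identifies
$N$ with the fiber product $M\times_GL\g^*$. Conversely, any equivariant
$\mu:M\to G$ makes this fiber product an $LG$-manifold. Over $U$ the map
$\Phi$ is $\mu\times\mathrm{id}_{\Omega G}$. Hence $\Phi$ is proper if and
only if $\mu$ is, that is, if and only if $M$ is compact. A compact Banach
manifold is finite-dimensional.

By \eqref{eq:veprop}, condition \eqref{eq:C2} is equivalent to
\[
\iota(\xi_N)(\sigma+\Phi^*\ve)=\hh\,q^*\mu^*(\theta+\bt,\xi(0)),
\]
whose right hand side vanishes if $\xi(0)=0$. So \eqref{eq:corr} is a
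bijection between invariant forms $\sigma$ satisfying \eqref{eq:C2} and
invariant forms $\om$ satisfying (B2). Again by \eqref{eq:veprop},
$d\sigma=0$ corresponds to (B1).

It remains to compare kernels. A tangent vector to $N$ is a pair
$(X,\alpha)$ with $d\mu(X)=d\Hol(\alpha)$. If it lies in $\ker\sigma$,
then \eqref{eq:C2} gives $\oint(\alpha,\xi)=0$ for all $\xi$, so
$\alpha=0$ and $d\mu(X)=0$. For any $X\in\ker d\mu$ we have
$\sigma\big((X,0),(Y,\beta)\big)=\om(X,Y)$, and every $Y$ occurs in some
pair $(Y,\beta)$. Thus $\ker\sigma\cong\ker\om\cap\ker d\mu$, and Lemma
\ref{lem:B3} completes the proof.
\end{proof}

\appendix
\section{The identities for $\ve$}

These identities are Proposition 8.1 of \cite{AMM}, and are needed only in
Section \ref{sec:loop}. By density it suffices to check them on smooth
data. By \eqref{eq:transf}, a gauge transformation $g$ applies
$\Ad_{g(0)}$ to the curves $x,y$, so $\ve=S(x,y)$ is invariant. Also by
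\eqref{eq:transf}, the curve of the generating vector of $\xi$ is
$x(t)=\xi(0)-\Ad_{\Hol_t}\xi(t)$. With $dy=\Ad_{\Hol_t}\beta$ we obtain
\[
S(x,y)=\hh\big((1+\Ad_{\Hol})\xi(0),\,y(1)\big)-\oint(\beta,\xi),
\]
which is the second formula in \eqref{eq:veprop}. For the first, put
$\gamma=\Hol_t^*\bt$ and $\dot\gamma=\partial_t\gamma$. Then
$d\gamma=\hh[\gamma,\gamma]$ and $d\dot\gamma=[\gamma,\dot\gamma]$, so
\eqref{eq:varpi} gives
\[
d\ve=-\tfrac14\int_0^1([\gamma,\gamma],\dot\gamma)\,dt
=-\tfrac1{12}\int_0^1\partial_t([\gamma,\gamma],\gamma)\,dt=-\Hol^*\chi .
\]

\end{document}
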